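\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hb}{\hat\beta}
\newcommand{\hV}{\hat V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Multi-Task Learning in Polynomial Time\\ with Few Observations per Task}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
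\maketitle

\begin{abstract}
\noindent We study $T$ linear regression equations in dimension $M$, each observed $n$ times, whose coefficient vectors share either a set of $r$ variables or an $r$-dimensional subspace. A parameter count suggests that $n$ of order $r$ should suffice once $T$ is large. For shared variables this was derived for the Group Lasso under a restricted eigenvalue condition. That condition cannot hold when $n\ll\log M$, and we show that the Group Lasso can then fail for every value of its tuning parameter. For shared subspaces, existing polynomial-time guarantees require the tasks to be diverse or bounded in size.

We prove that one polynomial-time method attains the minimax rates $\frac rn\big(1+\frac{\log(eM/r)}T\big)$ and $\frac rn\big(1+\frac MT\big)$, up to constant factors, for sub-Gaussian designs. No relation between $n$ and $M$ is needed, and nothing is assumed about the coefficients beyond the shared structure. The estimator is any approximate stationary point of a log-determinant criterion that gives each task its own scale. The main result is an oracle inequality for a loss truncated task by task. It allows arbitrary noise independent of the design, as well as outlying tasks. As an application, an incoherent $M\times T$ matrix of rank $r$ is recovered from $O(r(M+T)\log(2r))$ column-wise measurements, whatever its condition number.
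\end{abstract}

\section{Introduction}

In multi-task learning one observes several regression equations
\begin{equation}\label{eq:model}
y_t=X_t\beta^*_t+\xi_t,\qquad t=1,\dots,T,
\end{equation}
where $X_t$ is an $n\times M$ design matrix and $\xi_t$ is noise. Each equation is too short to be solved alone, and the hope is that the vectors $\beta^*_t$ have something in common. Two forms of this are basic. In \emph{case S} the vectors are supported on a common set of $r$ variables. In \emph{case R} they lie in a common $r$-dimensional subspace. If the set or subspace were known, each task would have $r$ free parameters. The cost of finding it is divided among the tasks, so at noise level $\sigma$ one expects an average squared error of order
\begin{equation}\label{eq:rates}
\sigma^2\frac rn\Big(1+\frac{\log(eM/r)}{T}\Big)\quad\text{in case S},
\qquad
\sigma^2\frac rn\Big(1+\frac{M}{T}\Big)\quad\text{in case R}.
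\end{equation}

The appeal of these rates is that $n$ need not grow with $M$. Lounici, Pontil, Tsybakov and van de Geer \cite{LPTV} proved the first one, with $\log M$, for the Group Lasso. They emphasized that $M$ could be $\exp(n^\gamma)$ for any $\gamma$, given enough tasks. However, their bound rests on a restricted eigenvalue condition, and no design satisfies it with a useful constant unless $n\gtrsim\log M$ (Proposition \ref{prop:re}). Likewise, in case R a restricted isometry condition forces $n\ge M$. So the regime for which multi-task learning is intended lies outside this theory.

The difficulty is not an artifact of the proofs. Tasks can have very different sizes. A criterion that adds up their squared errors is governed by the few largest, and these carry too little information to identify the shared structure. A single large task can make the Group Lasso discard every relevant variable (Theorem \ref{thm:gl}).

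We show that the rates \eqref{eq:rates} can nevertheless be attained in polynomial time, in both cases, for all coefficient vectors.

\subsection{Outline of the main results}

\begin{itemize}
\item We prove an oracle inequality for every approximate stationary point of a nonconvex criterion (Theorem \ref{thm:main}), and we find such a point in polynomial time (Proposition \ref{prop:alg}). The sparsity or rank and the noise levels need not be known.

\item We deduce the rates \eqref{eq:rates} for all $n,M,T,r$, assuming only a fourth moment of the noise (Corollary \ref{cor:rates}). They hold for the prediction error used in \cite{LPTV} and for the estimation error truncated at $\sigma^2$ in each task. For the latter loss we give matching lower bounds (Theorem \ref{thm:lb}).

\item When the tasks are diverse, the truncation can be removed (Corollary \ref{cor:div}). In the noiseless case, $O(r(M+T)\log(2r))$ measurements recover an incoherent matrix to any accuracy (Theorem \ref{thm:exact}). Neither result involves a condition number.

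\item We prove that the Group Lasso fails when $\log M\ge Cn$, however many tasks there are (Theorem \ref{thm:gl}).
\end{itemize}

Without diversity, some truncation of the estimation error is unavoidable. In case R with $n<M$, if only $\beta_1^*$ is nonzero, its component in the kernel of $X_1$ is invisible and can be arbitrarily large. The main limitation of our results is that the population covariances must be well conditioned. Ill-conditioned designs raise separate questions already for $T=1$; see \cite{CMS,KKMR}. We have not tried to optimize constants.

\subsection{Previous work}

In case S, the part of \cite{LPTV} that survives for $n\ll\log M$ is a slow rate, of order $r/\sqrt n$ for bounded coefficients. Support recovery from few observations per task has been studied for random coefficients \cite{BDW,RMT} and for small perturbations of a common vector \cite{WH}.

In case R, Rohde and Tsybakov \cite{RoT} obtained the rate \eqref{eq:rates} under restricted isometry. The bounds of \cite{Du,MPR} concern global minimizers of nonconvex problems. Moment and spectral methods \cite{NSXY,TJJ} are efficient, but their guarantees depend on the diversity and size of the tasks. Convex relaxations \cite{BKF,SLJR} have error bounds that grow with the norms of the coefficient vectors. Alternating methods \cite{NV,TJNO} converge geometrically under incoherence, with sample sizes that are at least quadratic in $r$ and depend on the condition number. Outlying tasks are treated in \cite{DW}. To our knowledge, no earlier polynomial-time method attains either rate in \eqref{eq:rates} uniformly over the coefficients when $n$ is of order $r$.

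The ingredients of our criterion are classical. Ridge regression with a learned matrix is the basis of multi-task feature learning \cite{AEP}. Log-determinant penalties appear in sparse Bayesian learning \cite{Tip,WR} and rank minimization \cite{FHB}. Separate scales for observations or tasks appear in Tyler's estimator \cite{Tyl} and in calibrated regression \cite{LWZ}. Loh and Wainwright \cite{LW} bound the error of all stationary points under restricted strong convexity, which fails here. Our design inequality is related to the one for non-spiky matrices in \cite{NW}. Giving up a few columns in order to dispense with incoherence, and recovering them later, is an idea used for matrix completion in \cite{KLL}.

\subsection{Plan of the paper}

Section \ref{sec:method} defines the estimator and the algorithm. Section \ref{sec:oracle} contains the oracle inequality, and Sections \ref{sec:rates} and \ref{sec:rep} draw its consequences. Sections \ref{sec:lb} and \ref{sec:gl} give lower bounds for arbitrary estimators and for the Group Lasso. The one probabilistic lemma behind the upper bounds is proved in the appendix.

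\section{Method}\label{sec:method}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. On $\R^n$ we also use $\langle v,w\rangle_n=v^\top w/n$ and $|v|_n=\|v\|/\sqrt n$. Coefficient vectors are the columns of an $M\times T$ matrix $B=[\beta_1,\dots,\beta_T]$, whose rows are denoted by $\beta^j$. The following notation lets us treat both cases at once.
\begin{center}
\begin{tabular}{lll}
 & case S & case R\\ \hline
$r(B)$ & number of nonzero rows & rank\\
$\|B\|_\star$ & $\sum_j\|\beta^j\|$ & nuclear norm\\
$\|B\|_\circ$ & $\max_j\|\beta^j\|$ & spectral norm\\
$\cD$ & nonnegative diagonal matrices & positive semidefinite matrices\\
$K$ & $T+\log(eM/r_0)$ & $T+M$
\end{tabular}
\end{center}
The matrices in $\cD$ are $M\times M$. In case S, $r_0\in\{1,\dots,M\}$ is chosen by the user, and $r_0=1$ is always allowed. In case R we put $r_0=1$. These standard facts hold in both cases.
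\begin{itemize}
\item[(F1)] $\tr(B^\top B')\le\|B\|_\circ\|B'\|_\star$.
\item[(F2)] Multiplying $B$ on the left by $D\in\cD$, or on the right by a diagonal matrix $\Theta$, does not increase $r(B)$. If $D\preceq I$ and $0\preceq\Theta\preceq I$, it increases none of the three norms.
\item[(F3)] $\|DB\|_\star\le\tr(D)\|B\|_\circ$ for $D\in\cD$, and $\|QB\|_\star\le\sqrt{\tr Q}\,\|B\|_F$ for a projector $Q\in\cD$. Every $B$ satisfies $QB=B$ for some projector $Q\in\cD$ of trace $r(B)$.
\end{itemize}

Fix parameters $\mu,\eta>0$. For $\Lambda\in\cD$ define
\[
R_t=(nI+X_t\Lambda X_t^\top)^{-1},\qquad u_t=X_t^\top R_ty_t,\qquad \hb_t=\Lambda u_t,\qquad \gamma_t^2=\eta^2+y_t^\top R_ty_t .
\]
Thus $\hb_t$ is a ridge estimator and $\gamma_t>0$ is a scale for task $t$. Since $y_t-X_t\hb_t=nR_ty_t$, we have
\begin{equation}\label{eq:ridge}
u_t=\frac1nX_t^\top(y_t-X_t\hb_t),\qquad
\gamma_t^2=\eta^2+|y_t-X_t\hb_t|_n^2+u_t^\top\Lambda u_t .
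\end{equation}
Moreover, $z=u_t$ minimizes the convex function $|y_t-X_t\Lambda z|_n^2+z^\top\Lambda z$, with minimum $y_t^\top R_ty_t$. We select $\Lambda$ by means of the criterion
\[
\Phi(\Lambda)=\sum_{t=1}^T\log\gamma_t^2+\mu\log\det(I+\Lambda).
\]
Put
\[
U=\Big[\frac{u_1}{\gamma_1},\dots,\frac{u_T}{\gamma_T}\Big],\qquad
p_t=\frac{u_t^\top\Lambda u_t}{\gamma_t^2}\in[0,1],\qquad
d(\Lambda)=\tr\big(\Lambda(I+\Lambda)^{-1}\big).
\]

\begin{definition}
A matrix $\Lambda\in\cD$ is \emph{nearly stationary} if
\begin{equation}\label{eq:S1}
\|(I+\Lambda)^{1/2}U\|_\circ^2\le2\mu
\end{equation}
and
\begin{equation}\label{eq:S2}
\sum_{t=1}^Tp_t\ge\mu\Big(\frac{d(\Lambda)}2-1\Big).
\end{equation}
\end{definition}

The gradient of $\Phi$ is $\mu(I+\Lambda)^{-1}-UU^\top$. Taking derivatives in the directions $ww^\top\in\cD$ and $-\Lambda$ shows that every local minimizer on $\cD$ is nearly stationary.

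Our estimator is $[\hb_1,\dots,\hb_T]$ for any nearly stationary $\Lambda$. We estimate the shared structure by the span $\hV$ of the eigenvectors of $\Lambda$ with eigenvalue at least $1$. Note that $\dim\hV\le2d(\Lambda)$, and that $\hV$ is a coordinate subspace in case S.

\subsection{Computation}

Let $\rho=1+\max_t\|X_t\|_F^2/n$. Start from $\Lambda=0$ and repeat the following until $\Lambda$ is nearly stationary.
\begin{enumerate}
\item[(a)] If \eqref{eq:S1} fails, take $w$ with $w^\top(I+\Lambda)^{-1}w=1$ and $\|U^\top w\|^2>2\mu$. In case S take $w$ along a coordinate axis. Replace $\Lambda$ by $\Lambda+ww^\top/(2\rho)$.
\item[(b)] Otherwise \eqref{eq:S2} fails. Replace $\Lambda$ by $\frac34\Lambda$.
\end{enumerate}
Each step takes polynomially many arithmetic operations. In case R, symmetric Gaussian elimination on $2\mu(I+\Lambda)^{-1}-UU^\top$ either verifies \eqref{eq:S1} or produces the direction of $w$.

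\begin{proposition}\label{prop:alg}
For any data, the algorithm stops after at most
$\frac{6\rho}{\mu}\sum_{t}\log(1+|y_t|_n^2/\eta^2)$ steps.
\end{proposition}

\begin{proof}
Since $\Phi\ge T\log\eta^2$ and $\Phi(0)=\sum_t\log(\eta^2+|y_t|_n^2)$, it suffices to show that each step lowers $\Phi$ by at least $\mu/(6\rho)$.

In step (a) put $h=1/(2\rho)$. We have $X_tww^\top X_t^\top\preceq X_t(I+\Lambda)X_t^\top\preceq\rho R_t^{-1}$, so $w^\top X_t^\top R_tX_tw\le\rho$. By the Sherman--Morrison formula, $\gamma_t^2$ decreases by
\[
\frac{h(w^\top u_t)^2}{1+h\,w^\top X_t^\top R_tX_tw}\ge\frac{2h}3(w^\top u_t)^2 .
\]
Hence $\sum_t\log\gamma_t^2$ decreases by at least $\frac{2h}3\|U^\top w\|^2\ge\frac43h\mu$. The penalty increases by $\mu\log(1+h)\le h\mu$. The net decrease is at least $h\mu/3$.

In step (b), use $z=\frac43u_t$ in the variational formula for the new value of $y_t^\top R_ty_t$. This shows that $\gamma_t^2$ increases by at most $u_t^\top\Lambda u_t/3$, so $\log\gamma_t^2$ increases by at most $p_t/3$. The log-determinant decreases by at least $d(\Lambda)/4$. As \eqref{eq:S2} fails, $\Phi$ changes by at most $\frac\mu3(d(\Lambda)/2-1)-\mu d(\Lambda)/4\le-\mu/3$.
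\end{proof}

\section{Oracle inequalities}\label{sec:oracle}

We consider the model $y_t=f_t+\xi_t$, where $f_t\in\R^n$ is arbitrary and may depend on the designs and the noise. Model \eqref{eq:model} corresponds to $f_t=X_t\beta_t^*$. We denote by $\|\cdot\|_{\psi_2}$ the sub-Gaussian norm.

\begin{assumption}\label{ass}
The $nT$ rows $x_{ti}^\top$ of $X_1,\dots,X_T$ are independent and centered. For some $\kappa\ge1$ and all $v\in\R^M$,
\[
\|x_{ti}^\top v\|_{\psi_2}\le\kappa\|v\|,\qquad \E|x_{ti}^\top v|\ge\|v\|/\kappa .
\]
The noise $(\xi_1,\dots,\xi_T)$ is independent of the designs.
\end{assumption}

This covers sub-Gaussian rows with well-conditioned covariances, which may differ between tasks. Standard Gaussian designs satisfy it with $\kappa=2$. Write
\[
\sigma_t=|\xi_t|_n,\qquad \xi_t=\sigma_t\zeta_t\ \text{ with }\ |\zeta_t|_n=1,\qquad \tau_t^2=\sigma_t^2+\eta^2 ,
\]
where $\zeta_t$ is a fixed vector if $\xi_t=0$. The next lemma replaces the restricted eigenvalue condition. It does not assert that any individual $X_t$ is well conditioned.

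\begin{lemma}\label{lem:design}
Let Assumption \ref{ass} hold and let $q\ge r_0$. With probability at least $1-4e^{-q}$, every $M\times T$ matrix $D=[d_1,\dots,d_T]$ satisfies
\begin{align}
\sum_t|X_td_t|_n&\ge\frac1\kappa\sum_t\|d_t\|-\omega(D),\label{eq:E1}\\
\Big|\sum_t\langle X_td_t,\zeta_t\rangle_n\Big|&\le\omega(D),\label{eq:E2}
\end{align}
where $\omega(D)=C_0\big(\sqrt{K/n}\,\|D\|_\star+\sqrt{q/n}\,\|D\|_F\big)$ and $C_0$ depends only on $\kappa$.
\end{lemma}

The proof is in the appendix. Here is our main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. There are constants $A,C\ge1$, depending only on $\kappa$, with the following property. Let $\mu\ge AK/n$ and $q\ge r_0$. With probability at least $1-4e^{-q}$, simultaneously for all $f_1,\dots,f_T$, all $\eta>0$, every nearly stationary $\Lambda$, every $r\ge1$ and every $B$ with $r(B)\le r$,
\begin{equation}\label{eq:main}
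\sum_{t=1}^T\min\Big\{1,\frac{e_t^2}{\tau_t^2}\Big\}+\mu\dim\hV
\le C\bigg(\sum_{t=1}^T\min\Big\{1,\frac{|f_t-X_t\beta_t|_n^2}{\tau_t^2}\Big\}+\mu r+\frac qn\bigg),
\end{equation}
where $e_t^2=\|\hb_t-\beta_t\|^2+|X_t(\hb_t-\beta_t)|_n^2+\dist(\beta_t,\hV)^2$.
\end{theorem}

Each task is thus measured against its own noise level. A task whose responses are corrupted arbitrarily adds at most $C$ to the bound. The floor $\eta$ can be taken very small, since the running time depends only on $\log(1/\eta)$.

The proof uses repeatedly that rescaling the columns of $B$ does not increase $r(B)$. We first count the tasks that are fitted well but estimated badly. We then test the stationarity conditions on the remaining tasks.

\begin{proof}
We work on the event of Lemma \ref{lem:design}. The letter $C$ denotes constants that depend only on $\kappa$. They do not depend on $A\ge1$, which is chosen at the end of Step 3. Put $d=d(\Lambda)$, $P=\sum_tp_t$, and
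\[
h_t=f_t-X_t\beta_t,\qquad a_t=\frac{|h_t|_n}{\tau_t},\qquad
\delta_t=\frac{\beta_t-\hb_t}{\gamma_t},\qquad s_t=\frac{\tau_t}{\gamma_t},
\]
\[
\cA=\sum_t\min\{1,a_t^2\},\qquad W=\frac{\mu(r+2d)}{\sqrt A}+\frac qn .
\]
Let $\Delta=[\delta_1,\dots,\delta_T]$ and $\tilde B=[\beta_1/\gamma_1,\dots,\beta_T/\gamma_T]$, so that $\Delta=\tilde B-\Lambda U$. The normalized residual $v_t=(y_t-X_t\hb_t)/\gamma_t$ satisfies, by \eqref{eq:ridge},
\begin{equation}\label{eq:res}
v_t=X_t\delta_t+\frac{\sigma_t}{\gamma_t}\zeta_t+\frac{h_t}{\gamma_t},
\qquad
\frac{\eta^2}{\gamma_t^2}+|v_t|_n^2+p_t=1 .
\end{equation}

\medskip\noindent\emph{Step 1: complexity of the error.} We claim that for every diagonal $\Theta$ with $0\preceq\Theta\preceq I$,
\begin{equation}\label{eq:omega}
\omega(\Delta\Theta)\le C\big(\sqrt W\,\|\Delta\Theta\|_F+W\big).
\end{equation}
Let $\Pi$ be the projector onto $\hV$. Choose a projector $Q\in\cD$ with $QB=B$, $Q\Pi=\Pi$ and $\tr Q\le r+2d$. Then
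\[
(I-Q)\Delta\Theta=-(I-Q)\big[(I-\Pi)\Lambda(I+\Lambda)^{-1/2}\big](I+\Lambda)^{1/2}U\Theta .
\]
The matrix in brackets belongs to $\cD$. Its trace is the sum of $\lambda/\sqrt{1+\lambda}$ over the eigenvalues $\lambda<1$ of $\Lambda$, hence at most $\sqrt2\,d$. By (F2), (F3) and \eqref{eq:S1},
\[
\|\Delta\Theta\|_\star\le\sqrt{r+2d}\,\|\Delta\Theta\|_F+2\sqrt\mu\,d .
\]
Since $K/n\le\mu/A$, this gives \eqref{eq:omega}.

\medskip\noindent\emph{Step 2: few tasks are deceptive.} Put $L=24\kappa$ and $\ell_t=\|\delta_t\|+s_t$. Divide the tasks into
\[
\cO=\{t:a_t>1/L\},\qquad \cB=\{t\notin\cO:\ell_t>L\},\qquad \cG=\{t\notin\cO:\ell_t\le L\}.
\]
Clearly $|\cO|\le L^2\cA$. We claim that $|\cB|\le CW$.

For $t\in\cB$ let $\delta_t'=\delta_t/\ell_t$ and $\sigma_t'=\sigma_t/(\gamma_t\ell_t)$. For the other tasks let $\delta'_t=0$, and put $\Delta'=[\delta'_1,\dots,\delta'_T]$. For $t\in\cB$, \eqref{eq:res} and the inequality $s_t\le1+\sigma_t/\gamma_t$ give
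\[
|X_t\delta'_t+\sigma'_t\zeta_t|_n\le\frac{1+a_ts_t}{\ell_t}\le\frac2L,
\qquad
\|\delta'_t\|+\sigma'_t\ge1-\frac1L .
\]
The first bound implies $\sigma_t'\le2/L-\langle X_t\delta'_t,\zeta_t\rangle_n$ and $|X_t\delta_t'|_n\le2/L+\sigma_t'$. Summing over $\cB$ and using \eqref{eq:E2} and then \eqref{eq:E1}, we obtain
\[
\sum_{\cB}\sigma'_t\le\frac{2|\cB|}L+\omega(\Delta'),
\qquad
\frac1\kappa\sum_{\cB}\|\delta'_t\|\le2\Big(\frac{2|\cB|}L+\omega(\Delta')\Big).
\]
Therefore $(1-1/L)|\cB|\le|\cB|/4+3\kappa\,\omega(\Delta')$. As $\|\Delta'\|_F^2\le|\cB|$, \eqref{eq:omega} yields $|\cB|\le C(\sqrt{W|\cB|}+W)$, and the claim follows.

\medskip\noindent\emph{Step 3: the main inequality.} Let
\[
F^2=\sum_{\cG}\|\delta_t\|^2,\qquad E^2=\sum_{\cG}|X_t\delta_t|_n^2 .
\]
Apply \eqref{eq:E1} and \eqref{eq:omega} to the columns $(\|\delta_t\|/L)\delta_t$, $t\in\cG$, with the other columns set to zero. By the Cauchy--Schwarz inequality, $F^2/\kappa\le FE+C(\sqrt WF+W)$. Hence
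\begin{equation}\label{eq:F}
F\le C(E+\sqrt W).
\end{equation}

We now bound $J=\sum_{\cG}u_t^\top\delta_t/\gamma_t$ from both sides. By \eqref{eq:ridge} and \eqref{eq:res},
\[
J=\sum_{\cG}\langle v_t,X_t\delta_t\rangle_n
=E^2+\sum_{\cG}\frac{\sigma_t}{\gamma_t}\langle\zeta_t,X_t\delta_t\rangle_n+\sum_{\cG}\frac{\langle h_t,X_t\delta_t\rangle_n}{\gamma_t}.
\]
On $\cG$ we have $\sigma_t/\gamma_t\le L$, $|h_t|_n/\gamma_t\le La_t$ and $a_t\le1$. We use \eqref{eq:E2} and \eqref{eq:omega} for the first sum and the Cauchy--Schwarz inequality for the second. This gives
\begin{equation}\label{eq:Jlow}
J\ge E^2-C\big(\sqrt WF+W+\sqrt{\cA}\,E\big).
\end{equation}

For the upper bound, let $\Theta$ be the diagonal indicator matrix of $\cG$ and let $Z=(I+\Lambda)^{-1/2}\tilde B\Theta$. By (F1) and \eqref{eq:S1},
\[
J+\sum_{\cG}p_t=\tr(U^\top\tilde B\Theta)\le\sqrt{2\mu}\,\|Z\|_\star .
\]
We have $r(Z)\le r$, so $Z=Q'Z$ for a projector $Q'\in\cD$ of trace at most $r$. Also,
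\[
Z=\Lambda(I+\Lambda)^{-1}(I+\Lambda)^{1/2}U\Theta+(I+\Lambda)^{-1/2}\Delta\Theta .
\]
The first term has $\circ$-norm at most $\sqrt{2\mu}$, and the second has Frobenius norm at most $F$. By (F3), $\|Z\|_\star\le r\sqrt{2\mu}+\sqrt rF$. Since $p_t\le1$ for every $t$, we get
\begin{equation}\label{eq:Jup}
J+P\le2\mu r+\sqrt{2\mu r}\,F+|\cO|+|\cB| .
\end{equation}

Combine \eqref{eq:F}, \eqref{eq:Jlow}, \eqref{eq:Jup} and Step 2, and absorb the terms linear in $E$. We find
\[
E^2+P\le C_1(\mu r+W+\cA),
\]
with $C_1\ge1$ depending only on $\kappa$. By \eqref{eq:S2}, $\mu d\le2P+2\mu r$, and so $W\le(4P+5\mu r)/\sqrt A+q/n$. Choose $A=64C_1^2$. Then the multiple of $P$ on the right is at most $P/2$ and can be absorbed. Together with \eqref{eq:F} and Step 2, this proves
\begin{equation}\label{eq:all}
E^2+F^2+P+\mu d+|\cO|+|\cB|\le C\big(\cA+\mu r+q/n\big).
\end{equation}

\medskip\noindent\emph{Step 4: most scales are of the order of the noise.} For $t\in\cG$, \eqref{eq:res} gives $|v_t|_n\le|X_t\delta_t|_n+2s_t$, and then
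\[
1\le9s_t^2+2|X_t\delta_t|_n^2+p_t .
\]
So all but at most $4E^2+2P$ tasks in $\cG$ have $s_t^2\ge1/18$, that is, $\gamma_t^2\le18\tau_t^2$. For every task,
\[
\dist(\hb_t,\hV)^2=\|(I-\Pi)\Lambda u_t\|^2\le u_t^\top\Lambda u_t=p_t\gamma_t^2 ,
\]
and therefore $e_t^2\le\gamma_t^2\big(3\|\delta_t\|^2+|X_t\delta_t|_n^2+2p_t\big)$. It follows that
\[
\sum_t\min\{1,e_t^2/\tau_t^2\}\le|\cO|+|\cB|+4E^2+2P+18(3F^2+E^2+2P).
\]
Now \eqref{eq:main} follows from \eqref{eq:all} and $\dim\hV\le2d$.
\end{proof}

\section{Rates of estimation and prediction}\label{sec:rates}

We return to model \eqref{eq:model} and write $B^*=[\beta_1^*,\dots,\beta_T^*]$. To control the untruncated prediction error we add one step. Given $\sigma>0$, put $\tilde\beta_t=\hb_t$ if $|y_t-X_t\hb_t|_n\le3\sigma$. Otherwise let $\tilde\beta_t$ be any least squares solution for task $t$.

\begin{corollary}\label{cor:rates}
Let Assumption \ref{ass} hold, and let the noise entries be independent with $\E\xi_{ti}^4\le\sigma^4$. Take $\mu=AK/n$ and $\eta=\sigma$. Then for every $r\ge r_0$ and every $B^*$ with $r(B^*)\le r$,
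\begin{align}
\E\,\frac1T\sum_t\min\big\{\sigma^2,\|\hb_t-\beta_t^*\|^2\big\}&\le C\sigma^2\frac{rK}{nT},\label{eq:est}\\
\E\,\frac1{nT}\sum_t\|X_t(\tilde\beta_t-\beta_t^*)\|^2&\le C\sigma^2\frac{rK}{nT},\label{eq:pred}
\end{align}
where $C$ depends only on $\kappa$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $B=B^*$ and integrate over $q$. This gives $\E\sum_t\min\{1,e_t^2/\tau_t^2\}\le CrK/n$.

We have $\E\sigma_t^2\le\sigma^2$ and $\operatorname{Var}(\sigma_t^2)\le\sigma^4/n$. If $\sigma_t>2\sigma$, then $\sigma_t^2\le(\sigma_t^2-\E\sigma_t^2)^2/\sigma^2$. Hence $\sum_t\E\,\sigma_t^2\,\mathbf 1\{\sigma_t>2\sigma\}\le\sigma^2T/n\le\sigma^2K/n$. If $\sigma_t\le2\sigma$, then $\tau_t^2\le5\sigma^2$. These bounds prove \eqref{eq:est}, with $e_t^2$ in place of $\|\hb_t-\beta^*_t\|^2$.

Next, $|X_t(\tilde\beta_t-\beta_t^*)|_n\le3\sigma+\sigma_t$ always holds. If $\sigma_t\le2\sigma$ and $e_t\le\sigma$, then $\tilde\beta_t=\hb_t$. Consequently
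\[
|X_t(\tilde\beta_t-\beta_t^*)|_n^2\le25\min\{\sigma^2,e_t^2\}+7\sigma_t^2\,\mathbf 1\{\sigma_t>2\sigma\},
\]
and \eqref{eq:pred} follows.
\end{proof}

With $r_0=r$ in case S, and always in case R, these are the rates \eqref{eq:rates}. The choice $r_0=1$ adapts to unknown sparsity and gives $\sigma^2\frac rn(1+\frac{\log(eM)}T)$. In particular, the error is $O(\sigma^2r/n)$ as soon as $T\ge\log M$, however large $M$ is compared with $n$. Under a fourth moment condition, the bound in \cite[Section 8]{LPTV} has $(\log M)^{3/2+\delta}/\sqrt T$ in place of $(\log M)/T$.

\section{Recovery of the shared representation}\label{sec:rep}

In this section the designs are standard Gaussian. We use the classical formula for least squares on a fixed subspace $V$ of dimension $m$. With $n\ge2m+2$ observations and $\mathcal N(0,\sigma^2)$ noise, the estimator $\bar\beta$ of $\beta$ satisfies
\begin{equation}\label{eq:ols}
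\E\|\bar\beta-\beta\|^2=\dist(\beta,V)^2+\frac{m\,(\sigma^2+\dist(\beta,V)^2)}{n-m-1}\le2\dist(\beta,V)^2+\frac{2\sigma^2m}n .
\end{equation}

\begin{corollary}\label{cor:div}
Let the noise be $\mathcal N(0,\sigma^2)$, let $r(B^*)\le r$ with $r\ge r_0$, and take $\mu=AK/n$. Put $k=C_2rK/n$, where $C_2$ is a large absolute constant. Suppose that $k<T$ and that, for some $\alpha>0$,
\begin{equation}\label{eq:div}
\sum_{t\in\mathcal T}\beta_t^*\beta_t^{*\top}\succeq\alpha\sum_{t=1}^T\beta_t^*\beta_t^{*\top}
\qquad\text{whenever }|\mathcal T|\ge T-k .
\end{equation}
Then, with probability at least $1-4e^{-rK}$, we have $\dim\hV\le Cr$ and
\[
\sum_t\dist(\beta_t^*,\hV)^2\le\frac k\alpha\max_t\tau_t^2 .
\]
On this event, least squares on $\hV$ with $n$ new observations per task has conditional risk
\[
\frac1T\sum_t\E\|\bar\beta_t-\beta_t^*\|^2\le\frac C\alpha\,\frac{rK}{nT}\,\big(\sigma^2+\max_t\tau_t^2\big).
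\]
\end{corollary}

\begin{proof}
Take $B=B^*$ and $q=rK$ in Theorem \ref{thm:main}. Then $\dim\hV\le Cr$ and $\sum_t\min\{1,e_t^2/\tau_t^2\}\le k$. So $\mathcal T=\{t:e_t\le\tau_t\}$ omits at most $k$ tasks, and $\sum_{\mathcal T}\dist(\beta_t^*,\hV)^2\le k\max_t\tau_t^2$. Take the trace of \eqref{eq:div} against the projector onto $\hV^\perp$. Finally, $k<T$ implies $n>C_2r$, so \eqref{eq:ols} applies.
\end{proof}

Condition \eqref{eq:div} is invariant under linear changes of coordinates, so it involves no condition number. If the $\beta_t^*$ are i.i.d.\ centered Gaussian with any covariance of rank $r$, and $T\ge Cr$, a union bound over $\mathcal T$ shows that it holds with constant $\alpha$, with high probability, once $nT\ge CrK$.

For an arbitrary incoherent matrix, \eqref{eq:div} may require $nT$ of order $r^2K$. Repeating the method removes the extra factor $r$, up to a logarithm. Let $B^*$ have rank $r\ge1$, and write $B^*=GZ$, where $Z=[z_1,\dots,z_T]$ is $r\times T$ with orthonormal rows. The largest leverage is $\nu=\max_t\|z_t\|^2\ge r/T$. The matrix is called incoherent when $\nu=O(r/T)$.

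\begin{theorem}\label{thm:exact}
Consider case R without noise, and suppose that $n\ge C\nu(M+T)\log(2r)$. Given $r$ and $\varepsilon>0$, at most $\log_2(2r)$ runs of the algorithm, followed by least squares, return $\bar B$ with $\|\bar B-B^*\|_F\le\varepsilon$ with probability at least $0.9$. Each run uses a floor with $\log(\varepsilon/\eta)=O(\log(2r)\log(2nT))$.
\end{theorem}

\begin{proof}
Let $J=\lfloor\log_2r\rfloor+1$ and $k_i=\lfloor r/2^i\rfloor$, so that $k_J=0$. Split the observations of each task into $J+1$ batches of size $n_0\ge C'\nu K\ge C'r$, with $C'$ large. Put $L=10\sqrt{Jn}$. Define $\varepsilon_i$ by $\varepsilon_J=\varepsilon/20$ and $\varepsilon_{i+1}=(1+L\sqrt{2T})\varepsilon_i$.

From the first $i$ batches we construct a subspace $V_i$ with $\dim V_i\le C\sum_{l<i}k_l\le n_0/4$, such that
\[
\Pi_{V_i^\perp}B^*=G_iZ+E_i,\qquad\operatorname{rank}G_i\le k_i,\qquad\|E_i\|_F\le\varepsilon_i .
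\]
Here $\Pi_V$ is the projector onto $V$, and the columns of $G_i$ and $E_i$ lie in $V_i^\perp$. We start from $V_0=\{0\}$, $G_0=G$ and $E_0=0$.

In the next batch, project the observations of task $t$ onto the orthogonal complement of $X_tV_i$. This leaves $n'=n_0-\dim V_i$ equations for $\Pi_{V_i^\perp}\beta_t^*$. Conditionally on the earlier batches, their designs are standard Gaussian on $V_i^\perp$. Run the algorithm with $\mu=AK/n'$ and $\eta=L\varepsilon_i$, and apply Theorem \ref{thm:main} with $B=G_iZ$, $\xi_t=0$ and $q=4K$. The sum on the right of \eqref{eq:main} has expectation at most $L^{-2}$. It is therefore at most $1/n\le\mu$, except with probability $1/(100J)$. We obtain $\hV\subset V_i^\perp$ with $\dim\hV\le Ck_i$, and the set $\cB$ of tasks with $\dist(G_iz_t,\hV)>\eta$ satisfies
\[
|\cB|\le Ck_iK/n'\le k_i/(4\nu).
\]
Thus $\Gamma=\sum_{\cB}z_tz_t^\top$ has trace at most $k_i/4$. The projector $Q$ onto its eigenvectors with eigenvalue above $1/2$ has rank at most $k_{i+1}$, and $I-\Gamma\succeq(I-Q)/2$. With $H=(I-\Pi_{\hV})G_i$ we get
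\[
\|H(I-Q)\|_F^2\le2\tr\big(H(I-\Gamma)H^\top\big)=2\sum_{t\notin\cB}\|Hz_t\|^2\le2T\eta^2 .
\]
The induction continues with $V_{i+1}=V_i\oplus\hV$, $G_{i+1}=HQ$ and $E_{i+1}=H(I-Q)Z+(I-\Pi_{\hV})E_i$.

After $J$ rounds, $\|\Pi_{V_J^\perp}B^*\|_F\le\varepsilon/20$. Apply least squares on $V_J$ to the last batch, and use \eqref{eq:ols} and Markov's inequality. Since $K\ge2r\ge2J$, the total failure probability is at most $4Je^{-4K}+1/100+1/200<0.1$.
\end{proof}

For incoherent matrices the total number of measurements is $O(r(M+T)\log(2r))$. This is within a factor $O(\log(2r))$ of the number of degrees of freedom, and it depends neither on $\varepsilon$ nor on the singular values of $B^*$.

\section{Minimax lower bounds for arbitrary estimators}\label{sec:lb}

The bound \eqref{eq:est} cannot be improved, even with unlimited computation. The proof uses standard packings, as in \cite[Section 6]{LPTV}.

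\begin{theorem}\label{thm:lb}
Let the designs be standard Gaussian and the noise $\mathcal N(0,\sigma^2)$. In case S let $r=r_0\le M/2$, and in case R let $1\le r\le\min\{M,T\}$. For an absolute constant $c>0$,
\[
\inf_{\check B}\sup_{r(B^*)\le r}\E\,\frac1T\sum_t\min\big\{\sigma^2,\|\check\beta_t-\beta_t^*\|^2\big\}\ge c\,\sigma^2\min\Big\{1,\frac{rK}{nT}\Big\}.
\]
\end{theorem}

\begin{proof}
Restrict attention to matrices whose columns have norm at most $\sigma$. Project each $\check\beta_t$ onto the ball of radius $\sigma$. Its squared error is then at most four times the truncated loss, so it suffices to bound the Frobenius risk from below.

For each of the following values of $m$ there is a family of at least $\max\{2,e^{cm}\}$ matrices with $r(B)\le r$, with column norms at most $1$, and with $\|B-B'\|_F^2\ge cT$ for distinct members.
\begin{itemize}
\item For $m=rT$, use entries $\pm r^{-1/2}$ on $r$ fixed rows and the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsy}.
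\item For $m=r\log(eM/r)$ in case S, take all columns equal to $r^{-1/2}$ times the indicator of an $r$-set, and use the sparse version of that lemma \cite{RiT}.
\item For $m=rM$ in case R, repeat an $M\times r$ matrix with entries $\pm M^{-1/2}$ exactly $\lfloor T/r\rfloor$ times, pad with zeros, and use the Varshamov--Gilbert lemma again.
\end{itemize}
Multiply the family by $a\sigma$, where $a^2=c'\min\{1,m/(nT)\}$. The Kullback--Leibler divergence between two hypotheses is $n\|B-B'\|_F^2/(2\sigma^2)\le2c'm$. For small $c'$, Fano's inequality (or the two-point bound, if $m$ is bounded) gives a Frobenius risk of at least $c\,a^2\sigma^2T$. In each case one of the values of $m$ is at least $rK/2$.
\end{proof}

\section{Lower bounds for the Group Lasso}\label{sec:gl}

Here the columns of each $X_t$ are normalized to have length $\sqrt n$, as in \cite{LPTV}. Dividing the data by $\sqrt n$, we write them as unit vectors $a_{t1},\dots,a_{tM}$. The fast rates of \cite[Corollary 4.1]{LPTV} assume that
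\[
\Big(\sum_t\Big\|\sum_j\Delta_{tj}a_{tj}\Big\|^2\Big)^{1/2}\ge\kappa_{\rm MT}\|\Delta_J\|_F
\]
whenever $|J|\le r$ and $\|\Delta_{J^c}\|_\star\le3\|\Delta_J\|_\star$. Here $\Delta_J$ keeps the rows of $\Delta$ indexed by $J$, and $\Delta_{tj}$ is the entry for task $t$ and variable $j$.

\begin{proposition}\label{prop:re}
For every design with $M\ge2$, we have $\kappa_{\rm MT}\le2/(M^{1/n}-1)$.
\end{proposition}

\begin{proof}
Take $J=\{j\}$, $\Delta_{1j}=1$, $\Delta_{1k}=-1$ and all other entries zero. Then $\|a_{1j}-a_{1k}\|\ge\kappa_{\rm MT}$ for all $j\ne k$. Comparing volumes gives $M\le(1+2/\kappa_{\rm MT})^n$.
\end{proof}

For $M=\exp(n^\gamma)$ with $\gamma>1$, the constant is therefore at most of order $\exp(-n^{\gamma-1})$. The next result shows that the estimator itself fails. The Group Lasso minimizes $\frac12\sum_t\|y_t-\sum_j\beta_{tj}a_{tj}\|^2+\lambda\sum_j\|\beta^j\|$.

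\begin{theorem}\label{thm:gl}
Let $n\ge20$, $T\ge2$ and $\log M\ge Cn$, with $C$ a large absolute constant. Let the $a_{tj}$ be independent normalized Gaussian vectors, and fix the distribution of the noise. Fix any $\beta_2^*,\dots,\beta_T^*$ supported on $\{1,2\}$, and let $\beta_1^*=(R,R,0,\dots,0)^\top$. For all sufficiently large $R$, the following holds with probability at least $3/4$. For every $\lambda>0$, every Group Lasso solution has its first two rows equal to zero.
\end{theorem}

\begin{proof}
Let $\epsilon=10^{-4}$. The following properties hold together with probability at least $0.79$.
\begin{enumerate}
\item[(i)] $|a_{11}^\top a_{12}|\le1/2$.
\item[(ii)] $\max_ja_{1j}^\top v\ge(1-\epsilon)\|v\|$ for all $v\in\R^n$.
\item[(iii)] In each task any $n$ columns are linearly independent, and $a_{11}+a_{12}$ is not in the span of any $n-1$ of the vectors $a_{1j}$, $j\ge3$.
\end{enumerate}
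Indeed, (i) fails with probability at most $4/n$, and (iii) holds almost surely. Property (ii) follows from a union bound over a net of size $e^{O(n)}$, since caps of fixed radius have measure at least $e^{-O(n)}$.

Fix such designs and the noise. It suffices to prove the conclusion for $R$ above a finite threshold depending on them. Implied constants below do not depend on $R$ or $\lambda$. Let $(b_{tj})$ be a solution, with rows $b^j$ and residuals $v_t$. The vectors $g^j=(a_{tj}^\top v_t)_{t\le T}$ satisfy $\|g^j\|\le\lambda$, and $g^j=\lambda b^j/\|b^j\|$ if $b^j\ne0$.

Setting the coefficients of a task to zero cannot increase the penalty, so $\|v_t\|\le\|y_t\|=O(1)$ for $t\ge2$. The fitted values of these tasks can thus be reproduced with coefficients of size $O(1)$. Comparing penalties gives
\begin{equation}\label{eq:excess}
\sum_j\big(\|b^j\|-|b_{1j}|\big)=O(1).
\end{equation}

Let $m=\sum_jb_{1j}a_{1j}=y_1-v_1$. By (ii), $(1-\epsilon)\|v_1\|\le\lambda$. Summing over nonzero rows,
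\[
v_1^\top m=\lambda\sum_j\frac{b_{1j}^2}{\|b^j\|}\ge\lambda\sum_j\big(2|b_{1j}|-\|b^j\|\big)\ge\lambda\big(\|m\|-O(1)\big),
\]
and also $v_1^\top m\ge0$. Hence $v_1^\top y_1\ge(1-\epsilon)\|v_1\|(\|y_1\|-O(1))$. For large $R$, the vector $v_1$ is therefore zero or within an angle of $1^\circ$ of $a_{11}+a_{12}$. By (i), $a_{11}$ and $a_{12}$ make angles between $30^\circ$ and $60^\circ$ with their sum. So $|a_{1j}^\top v_1|\le0.9\lambda$ for $j=1,2$. It follows that $|b_{1j}|\le0.9\|b^j\|$, and \eqref{eq:excess} gives $\|b^j\|=O(1)$, for $j=1,2$.

Suppose that $b^{j_0}\ne0$ for some $j_0\in\{1,2\}$. Then $\|g^{j_0}\|=\lambda$, so
\begin{equation}\label{eq:contra}
\sum_{t\ge2}(a_{tj_0}^\top v_t)^2\ge0.19\lambda^2 .
\end{equation}
This forces $\lambda=O(1)$, hence $v_1=O(1)$ and $\sum_{j\ge3}b_{1j}a_{1j}=R(a_{11}+a_{12})+O(1)$. By (iii), at least $n$ indices $j\ge3$ have $|b_{1j}|\ge cR$. For these indices and $t\ge2$, \eqref{eq:excess} gives
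\[
\frac{(a_{tj}^\top v_t)^2}{\lambda^2}=\frac{b_{tj}^2}{\|b^j\|^2}\le2\Big(1-\frac{|b_{1j}|}{\|b^j\|}\Big)=O(1/R).
\]
By (iii) again, $\|v_t\|=O(\lambda/\sqrt R)$ for all $t\ge2$. This contradicts \eqref{eq:contra} when $R$ is large.
\end{proof}

If all the $\beta_t^*$ have norm at least $\sigma$, the Group Lasso thus incurs the maximal truncated loss in every task, for every $T$. Our estimator, applied to the Gaussian designs before normalization, has average truncated loss $O(\sigma^2/n)$ once $T\ge\log M$.

\appendix
\section{Auxiliary results}

We use Talagrand's comparison inequality in the following form; see \cite[Theorem 4.1]{LMPV}. Let $S$ be a bounded subset of a Euclidean space that contains $0$. Let $Y$ be a process on $S$ with $Y(0)=0$ and $\|Y(D)-Y(D')\|_{\psi_2}\le a\|D-D'\|$. Then, for $q\ge1$, with probability at least $1-2e^{-q}$,
\begin{equation}\label{eq:tal}
\sup_S|Y|\le Ca\Big(\E\sup_{D\in S}\langle G,D\rangle+\sqrt q\,\operatorname{diam}S\Big),
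\end{equation}
where $G$ is standard Gaussian and $C$ is an absolute constant.

\begin{proof}[Proof of Lemma \ref{lem:design}]
Condition on the noise and define
\[
Y_1(D)=\frac1{\sqrt n}\sum_{t,i}\big(|x_{ti}^\top d_t|-\E|x_{ti}^\top d_t|\big),\qquad
Y_2(D)=\frac1{\sqrt n}\sum_{t,i}\zeta_{ti}\,x_{ti}^\top d_t .
\]
The summands are independent and centered. Since $\big||x^\top d|-|x^\top d'|\big|\le|x^\top(d-d')|$ and $\sum_i\zeta_{ti}^2=n$, both processes have increments with $\psi_2$-norm at most $C\kappa\|D-D'\|_F$.

Let $N(D)=\sqrt K\|D\|_\star+\sqrt q\|D\|_F$ and $S=\{D:N(D)\le1\}$. Then $\operatorname{diam}S\le2/\sqrt q$. We claim that $\E\sup_S\langle G,D\rangle\le4$. In case R this follows from $\E\|G\|_\circ\le\sqrt M+\sqrt T\le\sqrt{2K}$. In case S put $\theta=\sqrt T+\sqrt{2\log(M/r_0)}\le\sqrt{3K}$. Gaussian concentration gives $\Prob(\|g^j\|>\theta+z)\le(r_0/M)e^{-z^2/2}$ for each row $g^j$ of $G$. Hence $\E\sum_j(\|g^j\|-\theta)_+^2\le2r_0\le2q$. The claim now follows from
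\[
\langle G,D\rangle\le\theta\|D\|_\star+\Big(\sum_j(\|g^j\|-\theta)_+^2\Big)^{1/2}\|D\|_F .
\]

Both processes are positively homogeneous. By \eqref{eq:tal}, with probability at least $1-4e^{-q}$ we have $|Y_1(D)|,|Y_2(D)|\le C\kappa N(D)$ for all $D$. The bound on $Y_2$ is \eqref{eq:E2}. For \eqref{eq:E1}, observe that
\[
\sum_t|X_td_t|_n\ge\frac1n\sum_{t,i}|x_{ti}^\top d_t|\ge\frac1\kappa\sum_t\|d_t\|-\frac{|Y_1(D)|}{\sqrt n}. \qedhere
\]
\end{proof}

\end{document}
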